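\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Ergodic homoclinic classes]{Ergodic homoclinic classes without absolute continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the criterion of F.~Rodriguez Hertz, M.~A.~Rodriguez Hertz, A.~Tahzibi and R.~Ures for ergodicity and non-uniform hyperbolicity of smooth measures. The proof uses neither the absolute continuity of the Pesin laminations nor conditional measures, and zero exponents need no separate treatment. It rests on a single count, made with the coarea formula, which shows that the heteroclinic points between two invariant sets occupy positive volume.
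\end{abstract}

\maketitle

\section{Introduction}

This note deals with proving ergodicity of a smooth invariant measure when only part of its Lyapunov spectrum is known to be non-zero.

The usual tool is the argument of E.~Hopf \cite{Hopf}. Its soft part is the remark that forward time averages are constant on stable manifolds, that backward ones are constant on unstable manifolds, and that the two agree almost everywhere. Its hard part is the absolute continuity of the stable and unstable laminations. This is due to D.~Anosov and Ya.~Sinai \cite{AS} for uniformly hyperbolic systems, and to Ya.~Pesin \cite{Pe76,Pe77} in general; see also C.~Pugh and M.~Shub \cite{PS89}. We keep the soft part and replace the hard part by a direct volume estimate.

\subsection{Ergodic homoclinic classes}
Throughout, $f$ is a $C^{1+\alpha}$ diffeomorphism, $0<\alpha\le1$, of a closed Riemannian manifold $M$ of dimension $d$. It preserves a \emph{smooth} measure $m$, that is, a probability measure equivalent to the Riemannian volume. The stable Pesin manifold of a point $y$ is
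\[
W^s(y)=\Big\{w:\ \limsup_{j\to+\infty}\tfrac1j\log\dist(f^jw,f^jy)<0\Big\},
\]
and $W^u(y)$ is defined in the same way with $f^{-1}$. For a hyperbolic periodic point $p$ with orbit $o(p)$, consider the invariant sets
\begin{align*}
\Lambda^s(p)&=\{y\text{ regular}:\ W^s(y)\pitchfork W^u(o(p))\neq\emptyset\},\\
\Lambda^u(p)&=\{x\text{ regular}:\ W^u(x)\pitchfork W^s(o(p))\neq\emptyset\}.
\end{align*}
Here we ask for one point of intersection at which the two tangent spaces span that of $M$; their dimensions may add up to more than $d$. The set $\Lambda(p)=\Lambda^s(p)\cap\Lambda^u(p)$ is the \emph{ergodic homoclinic class} of $p$. These sets were introduced by F.~Rodriguez Hertz, M.~A.~Rodriguez Hertz, A.~Tahzibi and R.~Ures, who proved the following.

\begin{maintheorem}[{\cite[Theorem A]{HHTU}}]\label{A}
Suppose that $\Lambda^s(p)$ and $\Lambda^u(p)$ both have positive measure. Then the three sets $\Lambda^s(p)$, $\Lambda^u(p)$ and $\Lambda(p)$ agree modulo null sets, and the restriction of $m$ to $\Lambda(p)$ is ergodic and has no zero Lyapunov exponent.
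\end{maintheorem}

Theorem \ref{A} is the ergodic ingredient in the proof of the $C^1$ Pugh--Shub conjecture for two-dimensional center \cite{HHTU}, which A.~Avila, S.~Crovisier and A.~Wilkinson later extended to every center dimension \cite{ACW}. We do not revisit the perturbative part of those works.

The proof in \cite{HHTU} starts from the absolute continuity theorem and from conditional measures on Pesin manifolds. It constructs typical points, first for continuous and then for integrable functions, and runs the Hopf argument twice. The second run needs an auxiliary foliation, because the dimensions of the Pesin manifolds are not known in advance. The later accounts and extensions that we know of also rely on absolute continuity \cite{JRH,HHTU2,JEP}. So does Z.~Xia's alternative to the Hopf argument for Anosov diffeomorphisms \cite{Xia}.

\subsection{Heteroclinic points}
For a set $X$, write $W^s(X)$ and $W^u(X)$ for the unions of the stable and of the unstable Pesin manifolds of its points. All of Theorem \ref{A} follows in a few lines from the next statement.

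\begin{maintheorem}\label{B}
If $A\subset\Lambda^u(p)$ and $B\subset\Lambda^s(p)$ are invariant sets of positive measure, then $W^u(A)\cap W^s(B)$ contains a compact set of positive measure.
\end{maintheorem}

We prove Theorem \ref{B} directly. From Pesin theory we take only Lyapunov coordinates and the stable manifold theorem, and the latter is already needed to state the result. No holonomy map, measurable partition, density point or covering lemma appears.

Several ingredients are borrowed. Approximating a stable lamination by preimages of a smooth foliation, and bounding distortion along them, is the starting point of classical proofs of absolute continuity; see in particular \cite{PS72}. We construct the approximating leaves by the sequence space method of O.~Perron and M.~Irwin \cite{Irwin}. The inclination lemma is used as in \cite{HHTU}. What is new, as far as we know, is to intersect the stable and unstable approximations \emph{at finite time} and count the intersections. The count needs only $C^0$ approximation of the leaves and a one-sided bound on a Jacobian, so that nothing has to be proved about the measure theory of the limiting laminations.

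Section \ref{s.sketch} outlines the argument and Section \ref{s.prelim} lists the results we quote. Theorem \ref{A} is deduced from Theorem \ref{B} in Section \ref{s.A}, and Theorem \ref{B} is proved in Section \ref{s.B}.

\section{Sketch of the proof}\label{s.sketch}

A point of $W^u(A)\cap W^s(B)$ has the past of a point of $A$ and the future of a point of $B$. By Birkhoff's theorem, such points cannot occupy positive volume if $A$ and $B$ have different time averages. This is why Theorem \ref{B} implies Theorem \ref{A}.

To prove Theorem \ref{B}, fix a large time $n$. Take a chart near a point of $B$, and let $F$ be $f^n$ followed by the projection that forgets the stable coordinates. The level sets of $F$ contain disjoint disks, which we call plaques. They are close to a stable manifold, they follow orbits of $B$ up to time $n$, and the Jacobian $JF$ has bounded distortion on each of them. Give each plaque the weight $1/\sup JF$. The coarea formula says that the total weight is bounded below, because the plaques cover a definite part of $B$.

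In the same way $A$ and $f^{-1}$ give a map $F'$ and a second family of plaques. Each plaque of one family crosses each plaque of the other, and the Jacobian of $(F,F')$ is at most $JF\cdot JF'$. Using the coarea formula again, we find that the volume of the crossings is at least a constant times the product of the two total weights. This bound does not depend on $n$.

\section{Preliminaries}\label{s.prelim}

\subsection{Non-uniform hyperbolicity}
We use three standard results. The first is the Oseledets--Pesin reduction theorem \cite[Theorem S.2.10]{KH}, which concerns only the linear cocycle $Df$.

\begin{theorem}\label{t.red}
For every $\eps>0$ there are linear isomorphisms $\Gamma_y:\RR^d\to T_yM$, depending measurably on $y$ in an invariant set of full measure, such that:
\begin{enumerate}
\item $\frac1j\log\|\Gamma_{f^jy}^{\pm1}\|\to0$ as $j\to+\infty$;
\item $\Gamma_{fy}^{-1}Df(y)\Gamma_y$ is block diagonal, with one block for each Lyapunov exponent $\lambda$ of $y$, in increasing order. The size of the block is the multiplicity of $\lambda$, and its singular values lie in $[e^{\lambda-\eps},e^{\lambda+\eps}]$.
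\end{enumerate}
\end{theorem}

\begin{theorem}[Stable manifold theorem \cite{Pe76,Ru,FHY}]\label{t.sm}
For almost every $y$, the set $W^s(y)$ is an injectively immersed $C^1$ manifold whose dimension is the number of negative exponents of $y$. If these exponents are smaller than $-\lambda<0$, then $\dist(f^jw,f^jy)=O(e^{-\lambda j})$ as $j\to+\infty$, uniformly for $w$ in any compact disk of this manifold.
\end{theorem}

We discard an invariant null set, so that this holds for $f$ and $f^{-1}$ at all the points considered.

\begin{theorem}[Inclination lemma {\cite[\S6.2]{KH}}]\label{t.incl}
Let $q$ be a hyperbolic fixed point of a diffeomorphism $g$, and let $\Delta$ be a $C^1$ disk of dimension $\dim W^u(q)$ meeting $W^s(q)$ transversally. Then every compact disk in $W^u(q)$ is a $C^1$ limit of disks contained in the iterates $g^n(\Delta)$.
\end{theorem}

\subsection{The coarea formula}
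Let $F$ be a $C^1$ map from an open subset of $M$ to $\RR^k$, $k\le d$. Its Jacobian is
\[
JF=\|\wedge^kDF\|=\|dF_1\wedge\dots\wedge dF_k\|.
\]
For every Borel function $g\ge0$ on the domain of $F$ we have \cite[\S3.2]{Fe}
\begin{equation}\label{coarea}
\int g\,JF\,d\vol=\int_{\RR^k}\int_{F^{-1}(b)}g\,d\cH^{d-k}\,db,
\end{equation}
where $\cH^{d-k}$ is Hausdorff measure. When $k=d$, the inner integral is a sum. By Hadamard's inequality, $J(F,F')\le JF\cdot JF'$. As usual, $\RR^0$ is a point of measure one.

\section{The criterion for ergodicity}\label{s.A}

\begin{proof}[Proof of Theorem \ref{A}, assuming Theorem \ref{B}]
Let $\varphi$ be a continuous function, and let $\varphi^+$ and $\varphi^-$ be its forward and backward time averages, where they exist. For $c\in\RR$ consider the invariant sets
\[
A=\{x\in\Lambda^u(p):\varphi^-(x)<c\},\qquad B=\{y\in\Lambda^s(p):\varphi^+(y)>c\}.
\]
Every $w\in W^u(A)\cap W^s(B)$ satisfies $\varphi^-(w)<c<\varphi^+(w)$. Since $\varphi^+=\varphi^-$ almost everywhere, such points form a null set. By Theorem \ref{B}, one of $A$ and $B$ is null. As $c$ is arbitrary,
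\[
\esssup_{\Lambda^s(p)}\varphi^+\le\essinf_{\Lambda^u(p)}\varphi^+ .
\]
The same inequality for $-\varphi$ exchanges the roles of the two sets. Hence $\varphi^+$ is almost everywhere equal to a single constant on $\Lambda^s(p)\cup\Lambda^u(p)$.

Continuous functions are dense in $L^1(m)$, so $f$ is ergodic on this union. Its invariant subsets $\Lambda^s(p)$ and $\Lambda^u(p)$ have positive measure, and therefore each of them has full measure in it. Finally, for $x\in\Lambda(p)$, transversality gives $\dim W^s(x)\ge\dim W^s(p)$ and $\dim W^u(x)\ge\dim W^u(p)$. Thus $x$ has $d$ non-zero exponents.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{s.B}

By a \emph{disk in} $W^s(y)$ we now mean a $C^1$ embedding of the closed unit ball of dimension $\dim W^s(y)$ into that manifold. Closeness of maps always refers to the $C^0$ distance.

\begin{lemma}[Plaques]\label{l.plaques}
Let $B$ be an invariant set of positive measure. Almost every $y_0\in B$ has the following property, where $k=d-\dim W^s(y_0)$.

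Given a disk $\sigma$ in $W^s(y_0)$ and $\delta>0$, there are a compact set $P\subset B$ and constants $C,\lambda>0$ such that, for every $n$, there exist a $C^1$ submersion $F$ from an open subset of $M$ to $\RR^k$ and a family $\cD$ of pairwise disjoint sets, each contained in a level set of $F$, satisfying:
\begin{enumerate}
\item[(a)] each $D\in\cD$ contains the image of a continuous map $\delta$-close to $\sigma$;
\item[(b)] for each $D\in\cD$ there is $y\in P$ with $\dist(f^jw,f^jy)\le Ce^{-\lambda j}$ for all $w\in D$ and $0\le j\le n$;
\item[(c)] there is a measurable function $h\ge0$ on $\RR^k$ with $\int h\ge 1/C$ and
\[
\sum_{D\in\cD,\ D\subset F^{-1}(b)}\frac1{\sup_DJF}\ \ge\ h(b)\qquad\text{for almost every }b.
\]
\end{enumerate}
\end{lemma}

We derive Theorem \ref{B} in \S\ref{ss.count} and prove the lemma in \S\ref{ss.plaques}.

\subsection{Counting the crossings}\label{ss.count}
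Choose $y_0\in B$ with the property in Lemma \ref{l.plaques}, and $x\in A$ all of whose iterates have that property for $f^{-1}$ and $A$. Let $q\in o(p)$ be such that $W^s(y_0)$ meets $W^u(q)$ transversally. The unstable manifold of some iterate of $x$ contains a disk of dimension $\dim W^u(q)$ that meets $W^s(q)$ transversally. By Theorem \ref{t.incl}, applied to a power of $f$ fixing $q$, there is an iterate $x_0$ of $x$ such that $W^u(x_0)$ meets $W^s(y_0)$ transversally at some point $z$.

Put $s=\dim W^s(y_0)$, $u=\dim W^u(x_0)$ and $i=s+u-d\ge0$. Take disks $\sigma$ in $W^s(y_0)$ and $\sigma'$ in $W^u(x_0)$, with $\sigma(0)=\sigma'(0)=z$, lying in one coordinate chart. Their tangent spaces at $z$ meet in a subspace of dimension $i$. Choose a smooth map $\tau:M\to\RR^i$ with $\tau(z)=0$, $J\tau\le1$, and $D\tau(z)$ injective on that subspace. In the chart, the map
\[
(t,t')\longmapsto\big(\sigma(t)-\sigma'(t'),\ \tau(\sigma(t))\big)\in\RR^{d}\times\RR^i
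\]
vanishes at the origin and has invertible derivative there. By Brouwer's theorem, the image of every sufficiently close continuous map contains a fixed neighborhood of $0$. Hence there is $\delta>0$ such that
\begin{equation}\label{cross}
\parbox{0.82\textwidth}{if two continuous maps are $\delta$-close to $\sigma$ and $\sigma'$ respectively, and $|c|\le\delta$, then their images have a common point at which $\tau=c$.}
\end{equation}

Apply Lemma \ref{l.plaques} to $(f,B,\sigma,\delta)$ and to $(f^{-1},A,\sigma',\delta)$. We mark the objects of the second application with primes, and we may use the same $C$ and $\lambda$ in both. Let $Z_n$ be the set of points $w$ for which there are $y\in P$ and $y'\in P'$ with
\[
\dist(f^jw,f^jy)\le Ce^{-\lambda j},\quad \dist(f^{-j}w,f^{-j}y')\le Ce^{-\lambda j}\qquad(0\le j\le n).
\]
The sets $Z_n$ are compact and decreasing. Since $P$ and $P'$ are compact, $\bigcap_nZ_n\subset W^u(A)\cap W^s(B)$. So it is enough to bound $\vol(Z_n)$ from below, independently of $n$.

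Fix $n$. On the common domain of $F$ and $F'$ consider
\[
H=(F,F',\tau),\quad\text{with values in }\RR^{d-s}\times\RR^{d-u}\times\RR^i=\RR^d.
\]
Let $|c|\le\delta$. By (a) and \eqref{cross}, any two plaques $D\subset F^{-1}(b)$ and $D'\subset (F')^{-1}(b')$ have a common point $w$ with $H(w)=(b,b',c)$. By (b), this point lies in $Z_n$. Different pairs $(D,D')$ give different points, because each family is disjoint. Therefore (c) yields, for almost every $(b,b')$,
\[
\sum_{w\in Z_n\cap H^{-1}(b,b',c)}\frac1{JF(w)\,JF'(w)}\ \ge\ h(b)\,h'(b').
\]
We integrate this, using \eqref{coarea} for $H$ and the bound $JH\le JF\cdot JF'$:
\[
\vol(Z_n)\ \ge\ \int_{Z_n\cap\operatorname{dom}H}\frac{JH}{JF\,JF'}\,d\vol\ \ge\ \int h\int h'\int_{|c|\le\delta}dc\ \ge\ \frac1{C^{2}}\int_{|c|\le\delta}dc .
\]
This proves Theorem \ref{B}.\qed

\subsection{Proof of Lemma \ref{l.plaques}}\label{ss.plaques}
It suffices to treat infinitely many $n$, since the conclusion for one value of $n$ implies it for all smaller ones. Below, $C$ denotes various constants independent of $n$, $j$ and $y$.

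\medskip\noindent\emph{Step 1: charts.}
Splitting $B$ into countably many invariant sets, we may assume that all its points have the same number $s=d-k$ of negative exponents, and that these are smaller than $-3\chi$ for a fixed $\chi>0$. Apply Theorem \ref{t.red} with $\eps=\alpha\chi/4$. Write vectors as $v=(v^s,v^{cu})\in\RR^s\times\RR^k$, with norm $|v|=\max(|v^s|,|v^{cu}|)$. Jacobians are still computed with Euclidean norms.

By Lusin's theorem and Poincar\'e recurrence, almost every $y_0\in B$ belongs, and returns infinitely often, to a compact set $K\subset B$ with the following properties:
\begin{itemize}
\item for some $l$, we have $\|\Gamma_{f^jy}^{\pm1}\|\le le^{\eps j}$ for all $y\in K$ and $j\ge0$;
\item each map $y\mapsto\Gamma_{f^jy}$, $j\ge0$, is continuous on $K$;
\item $K$ is the support of $m|_K$.
\end{itemize}
Put $\Phi_y=\exp_y\circ\,\Gamma_y$. Along the orbit of $y\in K$, the map $f$ reads
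\[
g_j=\Phi_{f^{j+1}y}^{-1}\circ f\circ\Phi_{f^jy}=A_j+R_j,\qquad A_j=\begin{pmatrix}S_j&0\\0&U_j\end{pmatrix}.
\]
Here $\|S_j\|\le e^{-2\chi}$, $\|U_j^{-1}\|\le e^{\eps}$, $\|A_j^{-1}\|\le C$ and $R_j(0)=0$. For small $r>0$, the map $g_j$ is defined near the box $Q_j=\{|v|\le re^{-\chi j}\}$. Since $Df$ is $\alpha$-H\"older, on $Q_j$ we have
\begin{equation}\label{holder}
\|DR_j(v)\|\le C_0e^{3\eps j}|v|^\alpha\le\eta\,e^{-\eps j},\qquad\eta=C_0r^\alpha,
\end{equation}
with $C_0$ independent of $r$. Fix $r$ so small that, in addition,
\[
\kappa:=\max\big\{e^{\chi}(e^{-2\chi}+\eta),\ e^{\eps}(e^{-\chi}+\eta)\big\}<1 .
\]

The conclusion of the lemma for $(f^Ny_0,f^N\circ\sigma)$ implies it for $(y_0,\sigma)$: pull everything back by $f^N$ and adjust the constants. Take for $N$ a large return time of $y_0$ to $K$. By Theorem \ref{t.sm}, $f^{N+j}\circ\sigma$ stays within $O(e^{-3\chi(N+j)})$ of $f^{N+j}y_0$. After this replacement we may thus assume that
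\begin{equation}\label{local}
f^j\sigma(t)\in\Phi_{f^jy_0}\big(\tfrac14Q_j\big)\qquad\text{for all $t$ and all }j\ge0 .
\end{equation}

\medskip\noindent\emph{Step 2: the plaques, and property \textup{(b)}.}
Let $\xi=(\xi^s,\xi^{cu})$ be the chart $\Phi_{y_0}^{-1}$, defined on $V=\Phi_{y_0}(\{|v|<2r\})$. As $y\to y_0$ in $K$, the maps $\psi_y=\xi\circ\Phi_y-\mathrm{id}$ tend to $0$ in $C^1(Q_0)$. Let $P$ be the intersection of $K$ with a closed ball around $y_0$, so small that $|\psi_y|<r/2$ and $\|D\psi_y\|\le\kappa$ for $y\in P$.

We have $m(P)>0$. Put $P_n=P\cap f^{-n}P$. By the mean ergodic theorem, $\limsup m(P_n)\ge m(P)^2$, so $\vol(P_n)\ge1/C$ for infinitely many $n$. For such an $n$ define the submersion
\[
F=\xi^{cu}\circ f^n:\ f^{-n}(V)\to\RR^k .
\]

Given $y\in P_n$ and $a\in\RR^s$ with $|a|<r/2$, we look for a point $w$ that follows the orbit of $y$ and satisfies $\xi^s(w)=a$ and $F(w)=F(y)$. Writing $f^jw=\Phi_{f^jy}(v_j)$, these conditions become
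\begin{equation}\label{system}
\begin{aligned}
v_0^s&=a-\psi_y^s(v_0),\\
v_{j+1}^s&=S_jv_j^s+R_j^s(v_j)&&(0\le j<n),\\
v_j^{cu}&=U_j^{-1}\big(v_{j+1}^{cu}-R_j^{cu}(v_j)\big)&&(0\le j<n),\\
v_n^{cu}&=\psi_{f^ny}^{cu}(0)-\psi_{f^ny}^{cu}(v_n).
\end{aligned}
\end{equation}
The product $Q_0\times\dots\times Q_n$ is the ball of radius $r$ for the norm $\|v\|=\sup_je^{\chi j}|v_j|$. By \eqref{holder} and the choice of $\kappa$, the right-hand sides of \eqref{system} are $\kappa$-Lipschitz in this norm. The first is at most $r$ in size and the others vanish at $v=0$, so they map the ball into itself. Hence \eqref{system} has a unique solution in the ball, and it is $(1-\kappa)^{-1}$-Lipschitz in $a$. Set
\[
w_y(a)=\Phi_y(v_0),\qquad D_y=\{w_y(a):|a|<r/2\},\qquad\cD=\{D_y:y\in P_n\}.
\]
Then $\cH^s(D_y)\le C$. Also $y\in D_y$, because $v=0$ is the solution for $a=\xi^s(y)$. Since $v_j\in Q_j$, property (b) holds with $\lambda=\chi-\eps$.

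\emph{Two plaques are equal or disjoint.} Indeed, $w_y$ is continuous and injective, and it takes values in a level set of $F$, which is an $s$-dimensional manifold. So $D_y$ is open in that level set. If $D_y$ meets $D_{\bar y}$, then the set
\[
\{a:w_y(a)=w_{\bar y}(a)\}=w_y^{-1}(D_{\bar y})
\]
is non-empty, closed and open. Hence it is the whole ball, and $D_y=D_{\bar y}$. It also follows that each level set contains at most countably many plaques.

\medskip\noindent\emph{Step 3: property \textup{(a)}.}
We claim that $t\mapsto w_y(\xi^s\sigma(t))$ is $\delta$-close to $\sigma$ for every $y\in P_n$, provided $P$ is small enough and $n$ is large enough. Otherwise there are counterexamples $(y,n,t)$ with $y\to y_0$, $n\to\infty$ and $t\to t_*$. Along a subsequence, the corresponding solutions of \eqref{system} converge term by term. The charts are continuous on $K$, so the limit is an infinite orbit $v_j\in Q_j$ in the charts of $y_0$, with $v_0^s=\xi^s\sigma(t_*)$.

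By \eqref{local}, the orbit of $\sigma(t_*)$ gives another such sequence $v^*$. Both satisfy the two middle equations of \eqref{system} for all $j\ge0$, and they have the same initial stable coordinate. Thus $\|v-v^*\|\le\kappa\|v-v^*\|<\infty$, and $v=v^*$. So the points $w_y(\xi^s\sigma(t))$ converge to $\sigma(t_*)$, a contradiction.

\medskip\noindent\emph{Step 4: property \textup{(c)}.}
Let $y\in P_n$ and $\Pi=\prod_{j<n}|\det U_j|$. The $k$ largest singular values of $A_j$ are those of $U_j$, so $\|\wedge^kA_j\|=|\det U_j|$. Since $Dg_j=A_j(I+A_j^{-1}DR_j)$, estimate \eqref{holder} gives
\[
\|\wedge^kDg_j\|\le|\det U_j|\,(1+Ce^{-\eps j})^k\qquad\text{on }Q_j .
\]
Near $D_y$ we have $F=(\xi^{cu}\circ\Phi_{f^ny})\circ g_{n-1}\circ\dots\circ g_0\circ\Phi_y^{-1}$, and the two outer maps have bounded derivatives. As $\sum e^{-\eps j}<\infty$, it follows that $JF\le C\,\Pi$ on $D_y$.

On the other hand, the restriction of $D(F\circ\Phi_y)(0)$ to $\{0\}\times\RR^k$ is $(I+E)U_{n-1}\cdots U_0$, where $E$ is a block of $D\psi_{f^ny}(0)$. Since $\|E\|\le\kappa$, we get $JF(y)\ge\Pi/C$. Altogether,
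\[
\sup_{D_y}JF\le C\,JF(y)\qquad\text{for every }y\in P_n .
\]
Every $y\in P_n$ lies in exactly one plaque, namely $D_y$, and plaques have $\cH^s$-measure at most $C$. Therefore
\[
\int_{P_n\cap F^{-1}(b)}\frac{d\cH^s}{JF}\ \le\ C\sum_{D\in\cD,\ D\subset F^{-1}(b)}\frac1{\sup_DJF}.
\]
Let $h(b)$ be the left-hand side divided by this constant $C$. By \eqref{coarea}, $\int h=\vol(P_n)/C$, which is bounded below independently of $n$. This proves (c) and the lemma.\qed

\begin{remark}
Both theorems still hold if $m=\theta\vol$ is only absolutely continuous. The one additional point is to bound $m(Z_n)$ from below. Choose $K$ so that, on $K$, the functions $\theta^{\pm1}$ are bounded and $\theta=(\theta\circ f^n)\,|\det Df^n|$ for all $n$. For the values of $n$ used in Step 2, the point $y$ in (b) lies in $P\cap f^{-n}P$. The count in \S\ref{ss.count} thus bounds from below the volume of the compact set $Y_n\subset Z_n$ defined with this extra restriction on $y$.

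Now $|\det Df^n|$ is bounded below at such points $y$, and hence on $Y_n$, because $\log|\det Df|$ is H\"older. So $f^n(Y_n)$ has volume bounded below, and it lies within $Ce^{-\lambda n}$ of the compact set $P$. For large $n$ at least half of this volume is in $P$, and $m(Z_n)\ge m(f^nY_n)$ is bounded below.
\end{remark}

\end{document}
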